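\documentclass[10pt,journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\A}{\mathbf A}\newcommand{\B}{\mathbf B}\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}\newcommand{\Hb}{\mathbf H}\newcommand{\I}{\mathbf I}
\newcommand{\N}{\mathbf N}\newcommand{\Q}{\mathbf Q}\newcommand{\R}{\mathbf R}
\newcommand{\Sb}{\mathbf S}\newcommand{\T}{\mathbf T}\newcommand{\U}{\mathbf U}
\newcommand{\V}{\mathbf V}\newcommand{\W}{\mathbf W}\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}\newcommand{\p}{\mathbf p}
\newcommand{\Ps}{\mathbf\Psi}\newcommand{\Sig}{\mathbf\Sigma}
\newcommand{\Gam}{\mathbf\Gamma}\newcommand{\De}{\mathbf\Delta}
\newcommand{\cF}{\mathcal F}\newcommand{\cI}{\mathcal I}\newcommand{\ii}{\mathrm i}
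\newcommand{\Ex}{\mathbb E}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mse}{\mathsf{mse}}\newcommand{\snr}{\mathsf{snr}}

\begin{document}
\title{Covariance-Aided CSI Acquisition with Random Pilots:\\
Deterministic Equivalents for Any Number of Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean-square error (MSE) of covariance-aided channel estimation at a base station with $M$ antennas, when $K+1$ users send random pilots of length $L$. Decurninge, Ord\'o\~nez and Guillaud obtained a deterministic equivalent of this error for $M=O(L^\delta)$, $\delta<1$, and conjectured that the restriction on $M$ can be relaxed. We prove their conjecture by means of a non-asymptotic bound. The relative error of the equivalent is of order $\sqrt{\kappa/L}$, where $\kappa$ measures the sensitivity of its fixed point equation. This order is optimal and does not depend on $M$. For bounded or Gaussian pilots, their conclusion remains valid until the load is within $L^{-1/3}$ of saturation, up to logarithms, and it can fail beyond that point. At every load, the MSE lies between the equivalents computed for two pilot lengths $L\pm L^{2/3+o(1)}$, up to a factor $1+o(1)$.
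\end{abstract}

\section{Introduction}

In a massive multiple-input multiple-output (MIMO) system, each user's channel typically occupies a proper subspace of the antenna space. A base station (BS) that knows these subspaces can acquire channel state information (CSI) with fewer pilot symbols than there are users. The pilots are then non-orthogonal, and the estimation error depends on them through the inverse of an $LM\times LM$ matrix. Deterministic equivalents replace this inverse by the solution of an $M\times M$ equation.

Decurninge, Ord\'o\~nez and Guillaud \cite{DOG} found such an equivalent $\xi$ for random pilots, by extending the method of \cite{SB} to block matrices. They proved that $L|\mse-\xi|\to0$ almost surely \cite[Thms.~2 and 3]{DOG}. They assume that $K=O(L)$, that the load stays away from saturation, that the pilot of the user of interest is bounded, and that a certain random block-trace has its smallest eigenvalue bounded below. They also require $M=O(L^\delta)$ with $\delta<1$. This excludes the usual massive MIMO regime, in which $M$ is at least proportional to $L$. In a footnote to their Table~I, they conjecture that this last condition can be relaxed.

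Mathematically, this is a Kronecker random matrix problem with coefficients of dimension $M$. Fixed $M$ is treated in \cite{AEKN}. The inequalities of \cite{BBvH,BvH} apply to Kronecker models with $M$ up to $L$ divided by logarithms. Fan and Ma \cite{FM} estimate the resolvent of a related model with $M=L$ at a fixed spectral argument, and explain how partial transposes obstruct the usual quadratic form estimates. Much larger coefficients are allowed in \cite{BC,Par,CGvH}, which concern polynomials in Gaussian or Haar matrices and their norms; see \cite{CY} for a recent comparison. Channel estimation raises a different question. The spectral argument tends to zero, the MSE itself can be of order $1/L$, and so the error must be controlled in relative terms. Such bounds are known for scalar ridge regression \cite{CM}, but we know of none for the present model. Our contributions are the following.

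\begin{itemize}
\item We bound the relative error of $\xi$ for finite $M,K,L$, with optimal order (Theorem~\ref{thm:main}). This proves the conjecture of \cite{DOG}, and also removes the eigenvalue and boundedness hypotheses (Corollary~\ref{cor:conj}).
\item We determine, up to logarithms, how close to saturation the conclusion of \cite{DOG} remains true (Corollary~\ref{cor:conj} and Proposition~\ref{prop:sharp}).
\item We give two-sided bounds that need no condition on the load (Theorem~\ref{thm:load}).
\item For random covariance matrices, we replace the window $L^{2/3}\lesssim M\lesssim L^\delta$ of \cite[Thm.~4]{DOG} by $M\to\infty$ (Theorem~\ref{thm:random}).
\end{itemize}

The proof expands the resolvent around the solution of the fixed point equation and bounds the terms by counting graphs. Its ingredients have clear precedents. Haagerup and Thorbj{\o}rnsen \cite{HT} used orthogonal polynomials to eliminate reducible pairings for Gaussian matrices with operator coefficients, and non-backtracking expansions play the same role in \cite{BC}. The reduction of paths to diagrams, and the scale $L^{1/3}$, come from Feldheim and Sodin \cite{FS}; see also \cite{LZ}. The operator inequality in Lemma~\ref{lem:rowcol} is of the type used in \cite{HT,Buc}. Here we adapt the expansion to an arbitrary matrix fixed point, keep track of the decay produced by its stability operator, and allow non-symmetric pilot distributions.

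Section~\ref{sec:pre} sets up the model and Section~\ref{sec:main} states the results. The proofs are in the appendices.

\section{Preliminaries}\label{sec:pre}

\subsection{CSI Acquisition Model}

We use the model of \cite{DOG}. User $k\in\{0,\dots,K\}$ has pathloss $\beta_k$, received signal-to-noise ratio (SNR) $\snr_k$, spatial covariance matrix $\Sig_k\in\mathbb C^{M\times M}$ and pilot $\p_k=(p_k(1),\dots,p_k(L))^{\mathrm T}$. We call $\ell=1,\dots,L$ the \emph{slots}. The columns of $\U_k$ form an orthonormal basis of the range of $\Sig_k$. Put $\Ps_k=\snr_k\Sig_k$ and, for $\Z\succeq0$,
\[
\phi_k(\Z)=\Ps_k^{1/2}\big(\I+\Ps_k^{1/2}\Z\Ps_k^{1/2}\big)^{-1}\Ps_k^{1/2}.
\]
If $\Ps_k$ is invertible, then $\phi_k(\Z)=(\Ps_k^{-1}+\Z)^{-1}$. Identities involving $\phi_k$ can be checked in this case and extended by continuity. In particular, $\phi_k(\Z)$ decreases with $\Z$, increases with $\Ps_k$, and is at most $\Ps_k$ and at most $\Z^{-1}$.

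The MSE of the linear minimum MSE estimator of the channel of user $0$ is
\begin{equation}\label{eq:mse}
\mse=\frac{\beta_0}{M\snr_0}\tr\big(\W\phi_0(\Q)\big),\qquad
\Q=(\p_0\otimes\I)^\dagger\Big(\I+\sum_{k=1}^K\p_k\p_k^\dagger\otimes\Ps_k\Big)^{-1}(\p_0\otimes\I),
\end{equation}
with $\W=\I$. Theorems~\ref{thm:main} and \ref{thm:load} allow any deterministic weight $\W\succeq0$, so they also cover the error in a single direction. Elsewhere $\W=\I$.

\begin{assumption}[Pilots]\label{ass:pilots}
The entries $p_k(\ell)$ are independent, with zero mean and unit variance. For some $b\ge1$, they satisfy $\Ex|p_k(\ell)|^s\le\frac{s!}{2}b^{s-2}$ for all integers $s\ge3$.
\end{assumption}

This holds with $b=1$ for Gaussian pilots and for centered pilots of unit modulus. It also holds for centered unit-variance pilots bounded by $b$.

\subsection{The Deterministic Equivalent}

For real $\lambda>0$, let $\Z(\lambda)\succ0$ solve
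\begin{equation}\label{eq:fp}
\lambda\Z^{-1}=\I+\sum_{k=1}^K\phi_k(\Z),\qquad\text{and put}\qquad
\xi(\lambda)=\frac{\beta_0}{M\snr_0}\tr\big(\W\phi_0(\Z(\lambda))\big).
\end{equation}
Write $\Z=\Z(L)$, $\Sb=\Z/L$ and $\xi=\xi(L)$. In the notation of \cite{DOG}, $\Sb=(\I+\Gam_L)^{-1}$.\footnote{The statements in \cite{DOG} display $\mse$ and $\xi$ as sums over the eigenvectors of $\Sig_0$. These sums equal the traces above when the compressions of $\Q$ and $\Z$ to those eigenvectors are diagonal, but not in general. The proofs in \cite{DOG} use the traces, as we do.} For $k\ge0$, define
\begin{equation}\label{eq:T}
\T_k=\Z^{1/2}\phi_k(\Z)\Z^{1/2}=\I-\big(\I+\Z^{1/2}\Ps_k\Z^{1/2}\big)^{-1}.
\end{equation}
Then $0\preceq\T_k\prec\I$, and \eqref{eq:fp} reads $\Sb+\frac1L\sum_{k\ge1}\T_k=\I$. The stability operator $\cF$ and the \emph{sensitivity} $\kappa\ge1$ are
\[
\cF(\A)=\frac1L\sum_{k=1}^K\T_k\A\T_k,\qquad \kappa=\Big\|\sum_{j\ge0}\cF^j(\I)\Big\|.
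\]
Differentiating \eqref{eq:fp} gives $\kappa=L\|\Z^{-1/2}\Z'(L)\Z^{-1/2}\|$. Thus $\kappa/L$ is the largest relative gain per additional pilot symbol. We also need the \emph{load} and the total received SNR,
\[
\nu=\Big\|\frac1L\sum_{k=1}^K\U_k\U_k^\dagger\Big\|,\qquad \rho=\Big\|\sum_{k=0}^K\Ps_k\Big\|.
\]
Assumption~3 of \cite{DOG} implies $\limsup\nu<1$.

\begin{lemma}\label{lem:fp}
Equation \eqref{eq:fp} has a unique positive definite solution. Moreover:
\begin{itemize}
\item[(a)] $\kappa\le\|\Sb^{-1}\|\le1+\rho$, and $\|\Sb^{-1}\|\le(1-\nu)^{-1}$ if $\nu<1$;
\item[(b)] $\kappa\le(1-\max_{k\ge1}\|\T_k\|)^{-1}$;
\item[(c)] $\|\cF^j(\I)\|\le e^{1-j/(3\kappa)}$ for all $j\ge0$.
\end{itemize}
\end{lemma}
\noindent\emph{Proof.} See Appendix~\ref{app:fp}.

\section{Large-System Analysis}\label{sec:main}

Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line. The parameter $\Lambda$ is any number such that
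\begin{equation}\label{eq:Lambda}
\Lambda\ge\log\big(3L(K+1)\min\{M,1+\rho\}\big).
\end{equation}
If $K$ and $\rho$ are polynomial in $L$, we may take $\Lambda=O(\log L)$ for \emph{every} $M$. If $K$ and $M$ are polynomial in $L$, we may do so for all SNRs. Table~\ref{tab} summarizes the results.

\begin{table}[t]\centering
\caption{Summary for fixed $b$ and $\Lambda=O(\log L)$. Logarithmic factors are omitted.}\label{tab}
\begin{tabular}{llll}\toprule
&Covariances&Regime&Conclusion\\\midrule
Thm.~\ref{thm:main}&deterministic&$\kappa\ll L^{1/3}$&relative error $\sqrt{\kappa/L}$\\
Cor.~\ref{cor:conj}&deterministic&$1-\nu\gg L^{-1/3}$&$L|\mse-\xi|\to0$\\
Thm.~\ref{thm:load}&deterministic&any load&error of $L^{2/3}$ pilot symbols\\
Thm.~\ref{thm:random}&random&$K=O(L)$, $\limsup\nu<1$, $M\to\infty$&scalar equivalent\\\bottomrule
\end{tabular}
\end{table}

\subsection{Deterministic Covariance Matrices and Random Pilots}

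\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:pilots} hold, and let $\Ps_0,\dots,\Ps_K\succeq0$ be arbitrary. If
\begin{equation}\label{eq:cond}
b^2\kappa^3\Lambda^6\le cL,
\end{equation}
then, for every $1\le t\le\Lambda$,
\[
\Pr\Big(|\mse-\xi|>C\,b\,t\sqrt{\kappa/L}\;\xi\Big)\le6e^{-t}.
\]
\end{theorem}
\noindent\emph{Proof.} We linearize the inverse in \eqref{eq:mse} and expand it in matrix analogues of Chebyshev polynomials. Their moments are bounded in Proposition~\ref{prop:mom}, with no dependence on $M$. See Appendix~\ref{app:main}.
\medskip

By Lemma~\ref{lem:fp}(a), the theorem applies to underloaded systems at high SNR. By Lemma~\ref{lem:fp}(b), it also applies to overloaded systems in which the $\T_k$ stay away from the identity, a case outside the scope of \cite{DOG}. We now specialize it to the statement considered there.

\begin{corollary}\label{cor:conj}
Consider a sequence of systems indexed by $L$, with $\beta_0/\snr_0$ bounded. Let $\Lambda$ be twice the right-hand side of \eqref{eq:Lambda}. Then
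\[
L|\mse-\xi|\xrightarrow[L\to\infty]{\mathrm{a.s.}}0
\]
under either of the following conditions.
\begin{itemize}
\item[(a)] Assumption~\ref{ass:pilots} holds with $b$ fixed, and $L(1-\nu)^3/\Lambda^6\to+\infty$.
\item[(b)] The pilot entries are independent, with zero mean, unit variance and uniformly bounded eighth moments. Moreover $K=O(L)$, $\limsup\nu<1$, and $\min\{M,\rho\}\le\exp(L^{1/31})$ for large $L$.
\end{itemize}
\end{corollary}
\noindent\emph{Proof.} See Appendix~\ref{app:cor}.
\medskip

Part (b) contains \cite[Thms.~2 and 3]{DOG} and proves the conjecture. It allows $M\asymp L$, or any polynomial $M$, at all SNRs. It allows arbitrary $M$ when $\rho$ is polynomial. The next example shows that the rate in Theorem~\ref{thm:main} and the exponent $3$ in part (a) cannot be improved.

\begin{proposition}\label{prop:sharp}
Let the pilots be standard complex Gaussian, $\Sig_k=\I$ for all $k$, and $\beta_0=\snr_0=1$. Suppose that $d=L-K\to\infty$, so that $1-\nu=d/L$. If the interferers have a common SNR $\psi$ that grows fast enough, then $\kappa\sim L/d$ and
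\[
\sqrt{L/\kappa}\,(\mse/\xi-1)\quad\text{and}\quad\sqrt{L(1-\nu)^3}\;L(\mse-\xi)
\]
both converge in law to a standard normal variable. In particular, $L|\mse-\xi|$ does not tend to zero in probability if $1-\nu=O(L^{-1/3})$.
\end{proposition}
\noindent\emph{Proof.} See Appendix~\ref{app:sharp}.

\subsection{Arbitrary Load and Training Overhead}

Near saturation, a few pilot symbols can change the MSE by a large factor. It is then natural to measure the error of the equivalent in pilot symbols. In that form, no condition on the load is needed.

\begin{theorem}\label{thm:load}
Let Assumption~\ref{ass:pilots} hold, and let $\Ps_0,\dots,\Ps_K\succeq0$ be arbitrary. Put $\epsilon=C\Lambda^2(b^2/L)^{1/3}$. If $\epsilon<1$, then with probability at least $1-12e^{-\Lambda}$,
\[
(1-\epsilon)\,\xi\big((1+\epsilon)L\big)\le\mse\le(1+\epsilon)\,\xi\big((1-\epsilon)L\big).
\]
\end{theorem}
\noindent\emph{Proof.} We compare the system with a noisier one and with one that has side information. Both have sensitivity at most $2/\epsilon$. See Appendix~\ref{app:load}.
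\medskip

This gives a rule for choosing the pilot length. With the stated probability, a target MSE $\theta$ is met if $\xi((1-\epsilon)L)\le\theta/(1+\epsilon)$, and it is missed if $\xi((1+\epsilon)L)>\theta/(1-\epsilon)$.

\subsection{Random Covariance Matrices and Random Pilots}

Now let $\Sig_k=r_k^{-1}\sum_{i=1}^{r_k}\mathbf x_{k,i}\mathbf x_{k,i}^\dagger$ for $k\ge1$, with $1\le r_k\le M$. The entries of the vectors $\mathbf x_{k,i}$ are i.i.d.\ from a fixed law with zero mean and unit variance, and are independent of the pilots. Let $\mu_\tau$ be the Marchenko--Pastur law with mean $1$ and mass $1-\tau$ at zero. Let $\bar s\in(0,1]$ solve
\begin{equation}\label{eq:scalar}
1-\bar s=\frac1L\sum_{k=1}^K\int\frac{L\bar s\,\snr_k\,y}{1+L\bar s\,\snr_k\,y}\,d\mu_{r_k/M}(y),
\qquad\text{and put}\qquad
\bar\xi=\frac{\beta_0}{M\snr_0}\tr\,\phi_0(L\bar s\I).
\end{equation}
The solution is unique by monotonicity. It equals $(1+\gamma_L)^{-1}$ in the notation of \cite{DOG}.

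\begin{theorem}\label{thm:random}
Suppose that $\beta_0/\snr_0$ is bounded, that the conditions of Corollary~\ref{cor:conj}(b) hold almost surely, and that $M\to\infty$ at any rate. Then $L|\mse-\bar\xi|\to0$ almost surely.
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{app:random}.
\medskip

The interpretation given in \cite{DOG}, that random pilots of length $L$ act like orthogonal pilots of length $L\bar s$, therefore needs no relation between the growth rates of $M$ and $L$.

\section{Conclusions}

The deterministic equivalent of \cite{DOG} remains valid when antennas outnumber pilot symbols. We have found its optimal rate and, up to logarithms, the range of loads in which its error is $o(1/L)$. One natural statement remains unproved. We expect $\mse/\xi\to1$ whenever $\kappa=o(L)$, up to logarithms, whereas Theorem~\ref{thm:main} requires $\kappa$ to be below about $L^{1/3}$. For larger $\kappa$ we prove only the bounds of Theorem~\ref{thm:load}. Proposition~\ref{prop:sharp} concerns the error $L|\mse-\xi|$ in that range and does not exclude convergence of the ratio.

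\appendices
\section{Preliminary Results}

\begin{lemma}\label{lem:rowcol}
Consider an ordered product of matrices, summed over indices $\alpha_1,\dots,\alpha_w$ that range independently over finite sets. Suppose that each factor is a fixed contraction or depends on exactly one index. Suppose that $\alpha_i$ occurs in at least two factors: the first is $\A_i(\alpha_i)$, the last is $\A_i'(\alpha_i)$, and the others are contractions. Then the norm of the sum is at most
\[
\prod_{i=1}^w\Big\|\sum_\alpha\A_i(\alpha)\A_i(\alpha)^\dagger\Big\|^{1/2}\Big\|\sum_\alpha\A'_i(\alpha)^\dagger\A'_i(\alpha)\Big\|^{1/2}.
\]
\end{lemma}
\begin{proof}
Give each index its own tensor factor, with orthonormal basis $(\mathbf e_\alpha)$. Replace its first occurrence by the row $\sum_\alpha\A_i(\alpha)\otimes\mathbf e_\alpha^\dagger$ and its last by the column $\sum_\alpha\A'_i(\alpha)\otimes\mathbf e_\alpha$. Replace each other occurrence by the corresponding block diagonal contraction. Extend all operators by the identity on the remaining tensor factors. The sum equals the product of these operators, and the bound is the product of their norms.
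\end{proof}

\begin{lemma}\label{lem:cum}
Under Assumption~\ref{ass:pilots}, every joint cumulant of order $s\ge2$ of $p_k(\ell)$ and its conjugate has modulus at most $\frac{s!}2(8b)^{s-2}$.
\end{lemma}
\begin{proof}
The case $s=2$ is clear. We use the identity
\begin{equation}\label{eq:lah}
\sum_{\text{partitions of $s$ items into $j$ sets}}\ \prod_{i=1}^j s_i!=\frac{s!}{j!}\binom{s-1}{j-1},
\end{equation}
where the $s_i$ are the sizes of the sets. Express the cumulant in terms of moments. Partitions with a singleton contribute zero, so its modulus is at most $b^{s-2}\sum_j(j-1)!\frac{s!}{j!}\binom{s-1}{j-1}\le2^{s-1}s!\,b^{s-2}$. Finally, $2^s\le8^{s-2}$ for $s\ge3$.
\end{proof}

We now define the polynomials used in the expansion. Let $\cI$ be the disjoint union of the $L$ slots and the users $1,\dots,K$. For a slot $\ell$ and a user $k\ge0$, set
\[
\X(\ell,k)=L^{-1/2}p_k(\ell)\T_k^{1/2},\qquad\X(k,\ell)=\X(\ell,k)^\dagger.
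\]
Set $\X(a,a')=0$ if $a$ and $a'$ are both slots or both users. For $n\ge1$ and $a_0,a_n\in\cI\cup\{0\}$, where $0$ denotes user $0$, define
\begin{equation}\label{eq:wick}
\N_n(a_0,a_n)=\sum_{a_1,\dots,a_{n-1}\in\cI}\ \sum_J(-1)^{|J|}\big[\X(a_0,a_1)\cdots\X(a_{n-1},a_n)\big]_J.
\end{equation}
Here $J$ ranges over all collections of disjoint pairs of adjacent factors, and $[\,\cdot\,]_J$ replaces each pair in $J$ by its expectation. Note that $\N_n(a,a')^\dagger=\N_n(a',a)$.

\begin{proposition}\label{prop:mom}
Let Assumption~\ref{ass:pilots} hold, let $m\ge2$, and fix $a_0,\dots,a_{m-1}\in\cI\cup\{0\}$. If $b^2n^3\le cL$, then
\[
\sum_{\substack{n_1+\dots+n_m=n\\ n_i\ge1}}\big\|\Ex\,\N_{n_1}(a_0,a_1)\cdots\N_{n_m}(a_{m-1},a_0)\big\|
\le\frac1n\Big(\frac{Cb^2mn}{L}\Big)^{m/2}e^{-n/(12\kappa)}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Expansion in cumulants.}
Each term of the product is a word of $n$ factors $\X(\cdot,\cdot)$, which we call \emph{letters}. Read the word cyclically and call the $n$ gaps between letters \emph{corners}. Each corner carries an index. In a nonzero term slots and users alternate, so $n$ is even and each letter has one slot corner and one user corner. The $m$ corners carrying the prescribed indices $a_i$ are \emph{marked}. Choosing $n_1,\dots,n_m$ amounts to choosing the marked corners, and the corner before the first letter is always marked.

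Expand the expectation of the pilot entries in cumulants. This gives a sum over partitions of the letters into \emph{cells}. The term $J$ in \eqref{eq:wick} gives exactly those partitions that have every pair of $J$ as a cell. By inclusion--exclusion, and because the entries are centered, only \emph{admissible} partitions remain. These have no singleton, and no cell consisting of just the two letters around an unmarked corner.

By independence, all letters in a cell must carry the same slot and the same user. Accordingly, for each cell identify the slot corners of its letters, and likewise their user corners. Call the resulting classes of corners \emph{vertices}. With the cells as edges, they form a connected bipartite graph. A vertex is a \emph{root} if it contains a marked corner, and \emph{free} otherwise. The index at a root is prescribed. The index at a free vertex is summed over the $L$ slots or over the users $1,\dots,K$.

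Let $d_u$ be the number of corners of a vertex $u$, and $e_u$ the number of cells incident to it. The letters of these cells are exactly the letters adjacent to the corners of $u$. Hence the sizes of these cells add up to $2d_u$, and $e_u\le d_u$. Admissibility gives $d_u\ge2$ at free vertices. If there are $v$ free vertices, then
\begin{equation}\label{eq:x}
n=2v+m+x,\qquad x:=\sum_{u\text{ free}}(d_u-2)+\Big(\sum_{u\text{ root}}d_u-m\Big)\ge0.
\end{equation}

\emph{Step 2: Reduction to bundles.}
A \emph{turn} is a corner whose two letters lie in the same cell. A free vertex is \emph{plain} if it has exactly two cells and no turn. Both cells then have size $d_u$. Write $x=x'+x''$, where $x''$ is the contribution of the plain vertices to \eqref{eq:x}.

Cut the word at all corners of non-plain vertices. This produces $R$ \emph{segments}. The edges of the graph split into $E$ paths, called \emph{bundles}, whose interior vertices are plain and whose end vertices are not. The two ends may coincide. All cells of a bundle have the same size $s$. Their letters form $s$ segments, each of which runs through the bundle in one of the two directions. Thus
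\[
R=\sum_{u\text{ non-plain}}d_u,\qquad 2E=\sum_{u\text{ non-plain}}e_u.
\]

At each non-plain free vertex $u$, select two turns, or all of its turns if it has fewer than two. Let $g_u$ be the number selected and $U=\sum g_u$. We claim that $d_u+e_u+2g_u\ge6$. If $e_u=1$, every corner is a turn and $g_u=2$. If $e_u=2$, then $g_u\ge1$ because $u$ is not plain. If $e_u\ge3$, then $d_u\ge3$. This proves the claim, which can be rewritten as $d_u-e_u/2-g_u\le\frac32(d_u-2)$. Summing, and using the bound $d_u$ at the roots, gives
\begin{equation}\label{eq:REU}
R-E-U\le m+\tfrac32x'.
\end{equation}

Call a non-plain free vertex with $d_u=2$ a \emph{tip}. By admissibility, a tip has a single cell, of size $4$. No bundle joins two tips, since the graph is connected and has a root. Let $R_0$ be the sum of $d_u$ over the non-plain vertices that are not tips. Then $R_0\le m+3x'$. A bundle with cell size $s$ contributes $2s$ to $2R_0$ if neither end is a tip, and contributes $s=4$ otherwise. Hence $2R_0\ge\max\{4E,R\}$, and
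\begin{equation}\label{eq:ER}
E\le\tfrac12(m+3x'),\qquad R\le2m+6x'.
\end{equation}

\emph{Step 3: The contribution of one partition.}
Fix the indices of the free slot vertices; we sum over them by the triangle inequality. The product of the cumulants is now a product of scalar functions, each depending on the index of a single user vertex. Bound these by Lemma~\ref{lem:cum}. The matrix part is the ordered product of one factor $\T_k$ for each user corner. If the first corner is a user corner, its factor is split between the two ends of the word.

Apply Lemma~\ref{lem:rowcol}, attaching each normalized scalar function to the first occurrence of its index. Roots give fixed contractions. A non-plain free user vertex contributes at most $\|\sum_{k\ge1}\T_k^2\|\le L$. For a bundle with $j$ interior user vertices, treat the tuple $(k_1,\dots,k_j)$ as one index. Each segment of the bundle contains the factor $\T_{k_1}\cdots\T_{k_j}$ or its adjoint. In either orientation, the sums in Lemma~\ref{lem:rowcol} equal $L^j\cF^j(\I)$. Counting the $n/2$ user corners shows that the values of $j$ add up to at least $n/4-(R+x)/2$. By Lemma~\ref{lem:fp}(c) and \eqref{eq:ER},
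\[
\prod_{\text{bundles}}\|\cF^j(\I)\|\le C^{m+x}e^{-n/(12\kappa)}.
\]
Each free vertex has contributed a factor $L$, and the letters contribute $L^{-n/2}$. The graph is connected and has a root, so it has at least $v$ cells. The exponents $s-2$ in Lemma~\ref{lem:cum} therefore add up to at most $n-2v=m+x$. The norm of the contribution of the partition is thus at most
\begin{equation}\label{eq:one}
\Big(\frac{Cb}{\sqrt L}\Big)^{m+x}e^{-n/(12\kappa)}\prod_{\text{cells}}\frac{s!}2,
\end{equation}
where $s$ is the size of the cell.

\emph{Step 4: Counting.}
Fix $x',x'',R,E,U$. We bound the sum of $\prod s!/2$ over all markings and admissible partitions with these parameters. In each bundle, charge every cell but the first to the plain vertex that precedes it. Since $s!/2\le n^{s-2}$, these cells contribute at most $n^{x''}$ in total. One factor $s!$ per bundle remains. The marking and the partition are determined by the following data.
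\begin{itemize}
\item Which cuts are marked, which cuts are selected turns, and the direction of each segment. There are at most $8^R$ choices.
\item The grouping of the segments into bundles. The two segments at a selected turn belong to the same bundle, so only $R-U$ runs of consecutive segments have to be grouped. A bundle contains at most four selected turns. If it has $s$ segments and $s'$ runs, then $s!\le s^4s'!\le16^ss'!$. By \eqref{eq:lah}, the total weight of the groupings is at most $32^RR^{R-U-E}$.
\item The lengths of the bundles. The last length is determined by the others and by $n$. So there are at most $\binom n{E-1}\le e^R(n/R)^{E-1}$ choices.
\end{itemize}
Since $1\le R\le n$, inequalities \eqref{eq:REU} and \eqref{eq:ER} bound the product of these quantities by
\[
C^Rn^{x''}R^{m+3x'/2}\Big(\frac nR\Big)^{m/2+3x'/2-1}
\le C^RR^{m/2+1}n^{m/2-1+3x/2}
\le\frac{C^{m+x}}n(mn)^{m/2}n^{3x/2}.
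\]
The last step uses $R^{m/2}\le e^{R/2}m^{m/2}$. For given $x$, the other parameters take at most $C^{m+x}$ values. Together with \eqref{eq:one}, this bounds the sum in the proposition by
\[
\frac1n\Big(\frac{Cb^2mn}L\Big)^{m/2}e^{-n/(12\kappa)}\sum_{x\ge0}\Big(\frac{Cb^2n^3}L\Big)^{x/2}.
\]
The series is at most $2$ if $c$ is small enough.
\end{proof}

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:fp}}\label{app:fp}

The map $\Gam\mapsto\I+\sum_{k\ge1}\phi_k(\lambda\Gam^{-1})$ is continuous and increasing, with values between $\I$ and $(1+\rho)\I$. Its iterates starting from $\I$ increase to a fixed point $\Gam$, and $\lambda\Gam^{-1}$ solves \eqref{eq:fp}. Let $\Gam,\Gam'$ be two fixed points, and let $\theta$ be minimal with $\Gam\preceq\theta\Gam'$. If $\theta>1$, the inequality $\phi_k(\A/\theta)\preceq\theta\phi_k(\A)$ gives $\Gam\preceq\I+\theta(\Gam'-\I)\prec\theta\Gam'$, a contradiction. Uniqueness follows by symmetry.

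The map $\cF$ is positive. Also $\cF(\I)\preceq\I-\Sb$ and $\cF(\I)\preceq\max_{k\ge1}\|\T_k\|\,\I$. Summing the geometric series gives $\kappa\le\|\Sb^{-1}\|$ and (b). Since $\phi_k(\Z)\preceq\|\Z^{-1}\|\U_k\U_k^\dagger$, equation \eqref{eq:fp} gives $\|\Sb^{-1}\|\le1+\nu\|\Sb^{-1}\|$. This completes (a).

The matrices $\cF^j(\I)$ decrease with $j$, so $(j+1)\|\cF^j(\I)\|\le\kappa$. In particular $\|\cF^j(\I)\|\le1/3$ for $j=\lfloor3\kappa\rfloor$. These norms are submultiplicative in $j$, which gives (c).\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\emph{Step 1: Linearization.}
Let $\X$ be the Hermitian block matrix $(\X(a,a'))_{a,a'\in\cI}$, and let $\X_0$ be the block column $(\X(a,0))_{a\in\cI}$. The matrix $\V=\Ex\X^2$ is block diagonal. Its blocks are $\I-\Sb$ at the slots and $\T_k$ at user $k$. Put
\[
\Hb=\I-\V+\ii\X.
\]
Its Hermitian part is positive definite, so it is invertible. By \eqref{eq:T}, $\T_k(\I-\T_k)^{-1}=L\Sb^{1/2}\Ps_k\Sb^{1/2}$. The Schur complement formula then shows that the slot part of $\Hb^{-1}$ is
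\[
\Big(\I\otimes\Sb+\sum_{k=1}^K\p_k\p_k^\dagger\otimes\Sb^{1/2}\Ps_k\Sb^{1/2}\Big)^{-1}.
\]
Consequently,
\[
\De:=\X_0^\dagger\Hb^{-1}\X_0-\T_0=\T_0^{1/2}\big(\Z^{-1/2}\Q\Z^{-1/2}-\I\big)\T_0^{1/2}.
\]
We have $\I+\De\succeq\I-\T_0\succ0$ and $\phi_0(\Q)=\Z^{-1/2}\T_0^{1/2}(\I+\De)^{-1}\T_0^{1/2}\Z^{-1/2}$. If $\xi=0$, then $\mse=0$ and there is nothing to prove. Otherwise
\begin{equation}\label{eq:state}
\mse/\xi=\omega\big((\I+\De)^{-1}\big),
\end{equation}
where $\omega(\A)=\tr(\mathbf D\A)$ for a deterministic matrix $\mathbf D\succeq0$ of trace one.

\emph{Step 2: Expansion.}
Let $\N_n$ be the Hermitian block matrix $(\N_n(a,a'))_{a,a'\in\cI}$, and set $\N_0=\I$ and $\N_{-1}=0$. Separate the terms of \eqref{eq:wick} according to whether the first factor is paired. This gives
\[
\N_{n+1}=\X\N_n-\V\N_{n-1}.
\]
Let $q=\lceil360\kappa\Lambda\rceil$ and $\R=\sum_{n=0}^q(-\ii)^n\N_n$. By the recursion, the product $\Hb\R$ telescopes:
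\begin{equation}\label{eq:tel}
\Hb\R=\I-\B,\qquad\B=(-\ii)^{q+1}\N_{q+1}+(-\ii)^q\V\N_q.
\end{equation}
Thus $\Hb^{-1}=\R+\Hb^{-1}\B$, and $\B^\dagger\B\preceq2\N_q^2+2\N_{q+1}^2$.

The pilot $\p_0$ is independent of the other pilots. Hence, for $n\ge1$, the blocks of $\N_n\X_0$ are $\N_{n+1}(a,0)$, and $\X_0^\dagger\N_n\X_0=\N_{n+2}(0,0)$. Also $\X_0^\dagger\X_0-\T_0=\N_2(0,0)$. Therefore
\[
\De=\De_q+\E,\qquad\De_q=\sum_{n=0}^q(-\ii)^n\N_{n+2}(0,0),\qquad\E=\X_0^\dagger\Hb^{-1}\B\X_0.
\]
The terms with odd $n$ vanish, so $\De_q$ is Hermitian.

\emph{Step 3: Moments.}
Let $h=\lceil\Lambda\rceil$. By \eqref{eq:cond}, Proposition~\ref{prop:mom} applies to all $n\le2h(q+2)$, and $q+1\le L$. For even $m\ge2$, we have $\sum_nn^{m/2-1}e^{-n/(24\kappa)}\le(Cm\kappa)^{m/2}$. So there is a number $\eta=C_1b\sqrt{\kappa/L}$, with $C_1\ge1$ absolute, such that for all even $2\le m\le2h$,
\begin{equation}\label{eq:star}
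\sum_{1\le n_1,\dots,n_m\le q+2}e^{(n_1+\dots+n_m)/(24\kappa)}\big\|\Ex\,\N_{n_1}(a_0,a_1)\cdots\N_{n_m}(a_{m-1},a_0)\big\|\le(m\eta)^m.
\end{equation}
Decreasing $c$ if necessary, we have $2h\eta\le e^{-10}$. Note also that $|\cI|\le e^\Lambda$ and $e^{-q/(12\kappa)}\le e^{-30\Lambda}$. Then \eqref{eq:star} yields
\begin{align}
\|\Ex\De_q^m\|&\le(m\eta)^m&&(m\le2h\text{ even}),\label{eq:m1}\\
\|\Ex(\N_n^2)(a,a)\|&\le e^{\Lambda-n/(12\kappa)}&&(a\in\cI,\ 0\le n\le q+1),\label{eq:m2}\\
\|\Ex\De_q^j\X_0^\dagger\B^\dagger\B\X_0\De_q^j\|&\le4e^{-29\Lambda}&&(0\le j<h).\label{eq:m3}
\end{align}
For \eqref{eq:m2}, take $m=2$ and sum over the middle index. For \eqref{eq:m3}, take $m=2j+2$ and write $\X_0^\dagger\N_n^2\X_0=\sum_{a\in\cI}\N_{n+1}(0,a)\N_{n+1}(a,0)$ for $n=q,q+1$.

\emph{Step 4: Crude bounds on the inverses.}
Let $\Omega$ be the event
\[
\|\X_0\|^2\le e^\Lambda,\qquad\|\Hb^{-1}\|\le e^{4\Lambda},\qquad\|(\I+\De)^{-1}\|\le e^\Lambda.
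\]
We claim that $\Pr(\Omega^c)\le4e^{-\Lambda}$. The first inequality fails with probability at most $e^{-\Lambda}$, because $\|\X_0\|^2\le\|\p_0\|^2/L$.

Suppose first that $1+\rho\le M$, so that $1+L\rho\le e^\Lambda$. Each of $\Sb$ and $\I-\T_k$, $k\ge0$, is at least $(1+L\rho)^{-1}\I$. The other two inequalities therefore always hold.

Suppose instead that $M<1+\rho$, so that $|\cI|M\le e^\Lambda$. By \eqref{eq:m1} and \eqref{eq:m2},
\[
\Ex\|\B\|_F^2\le4e^{-28\Lambda},\qquad\Ex\|\R\|_F^2\le e^{4\Lambda},\qquad\Ex\,\tr\De_q^{2h}\le e^{\Lambda-20h}.
\]
By Markov's inequality, with probability at least $1-3e^{-\Lambda}$ we have $\|\B\|\le e^{-7\Lambda}$, $\|\R\|\le e^{3\Lambda}$ and $\|\De_q\|\le1/4$. Then \eqref{eq:tel} gives $\|\Hb^{-1}\|=\|\R(\I-\B)^{-1}\|\le e^{4\Lambda}$. If also $\|\X_0\|^2\le e^\Lambda$, then $\|\E\|\le1/4$ and $\|(\I+\De)^{-1}\|\le2$. This proves the claim.

\emph{Step 5: Conclusion.}
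Let $\mathbf F=\sum_{j=0}^{h-1}(-\De_q)^j$. Then
\[
(\I+\De)^{-1}=\mathbf F+(\I+\De)^{-1}\big((-\De_q)^h-\E\mathbf F\big).
\]
For real $y$ we have $\sum_{j=1}^{h-1}|y|^j\le2|y|+h(2y)^{2h}$. We also have $|\omega(\A\A')|\le\|\A\|\,\omega(\A'^\dagger\A')^{1/2}$. On $\Omega$, these inequalities and \eqref{eq:state} give $|\mse/\xi-1|\le2\omega(|\De_q|)+Y$, where
\[
Y=h4^h\omega(\De_q^{2h})+e^\Lambda\omega(\De_q^{2h})^{1/2}+e^{6\Lambda}\sum_{j=0}^{h-1}\omega\big(\De_q^j\X_0^\dagger\B^\dagger\B\X_0\De_q^j\big)^{1/2}.
\]
By \eqref{eq:m1} and \eqref{eq:m3}, $\Ex Y\le e^{-2\Lambda}$. So $Y\le e^{-\Lambda}\le\eta$ with probability at least $1-e^{-\Lambda}$.

Finally, take $m=2\lceil t/2\rceil$, so that $t\le m\le\min\{3t,2h\}$. Jensen's inequality gives $\omega(|\De_q|)^m\le\omega(\De_q^m)$. By \eqref{eq:m1}, $\omega(|\De_q|)\le em\eta$ with probability at least $1-e^{-t}$. The total failure probability is at most $e^{-t}+5e^{-\Lambda}\le6e^{-t}$.\qed

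\subsection{Proof of Corollary~\ref{cor:conj}}\label{app:cor}

By Lemma~\ref{lem:fp}(a) and $\phi_0(\Z)\preceq\Z^{-1}$, we have $\kappa\le(1-\nu)^{-1}$ and $L\xi\le\beta_0/(\snr_0(1-\nu))$. Apply Theorem~\ref{thm:main} with $t=\Lambda$. Whenever \eqref{eq:cond} holds,
\begin{equation}\label{eq:abs}
L|\mse-\xi|\le\frac{\beta_0}{\snr_0}\,\frac{Cb\Lambda}{\sqrt{L(1-\nu)^3}}
\end{equation}
with probability at least $1-6L^{-2}$. Part (a) follows from the Borel--Cantelli lemma.

For (b), we truncate the pilots while preserving their mean and variance. Let $\zeta$ be a pilot entry, and let $\mu$ bound the eighth moments. Put $\theta=L^{2/5}$ and $\pi=\mu\theta^{-8}$, which is less than $1$ for large $L$. Let $\zeta'=\zeta\mathbf 1_{|\zeta|\le\theta}$ and $w=1-\Ex|\zeta'|^2$. Then
\[
\Pr(\zeta'\ne\zeta)\le\pi,\qquad w\le\pi\theta^2,\qquad|\Ex\zeta'|^2\le\pi w,
\]
the last by the Cauchy--Schwarz inequality. Independently, with probability $\pi$, replace $\zeta'$ by $y\pm z$ with a fair random sign. Here $y=-(1-\pi)\Ex\zeta'/\pi$, and $z\ge0$ is defined by $|y|^2+z^2=1+(1-\pi)w/\pi$. The resulting variable has zero mean, unit variance and modulus at most $2\theta$. It differs from $\zeta$ with probability at most $2\pi$.

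The probability that any entry is changed is $O(L^{-6/5})$, which is summable. The modified pilots satisfy Assumption~\ref{ass:pilots} with $b=2L^{2/5}$. Since $\Lambda=O(L^{1/31})$, condition \eqref{eq:cond} holds for large $L$, and the right-hand side of \eqref{eq:abs} tends to zero.\qed

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

Fix $L$ and let $\psi\to\infty$. Then $\Q\to\chi\I$ almost surely, where $\chi$ is the squared norm of the projection of $\p_0$ onto the orthogonal complement of $\p_1,\dots,\p_K$. Thus $\chi$ is a sum of $d$ independent standard exponential variables. Also $\Z=z\I$ with $L=z+K\psi z/(1+\psi z)$. Hence $z\to d$, $\T_k\to\I$ for $k\ge1$, and $\kappa\to L/d$. It follows that
\[
\xi\to\frac1{1+d},\qquad\frac{\mse}{\xi}\to\frac{1+d}{1+\chi}.
\]
Choose $\psi$ large enough for each $L$, and apply the central limit theorem to $\chi$.\qed

\subsection{Proof of Theorem~\ref{thm:load}}\label{app:load}

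Tildes refer to a modified system with the same pilots.

\emph{Upper bound.}
Let $\Z_-=\Z((1-\epsilon)L)$ and $\C=\I+\epsilon L\Z_-^{-1}$. Set $\tilde\Ps_k=\C^{-1/2}\Ps_k\C^{-1/2}$ for $k\ge0$, and $\tilde\W=\C^{1/2}\W\C^{1/2}$. This is the whitened form of the system with noise covariance $\C\succeq\I$. Explicitly,
\[
\C^{-1/2}\tilde\Q\C^{-1/2}\preceq\Q,\qquad\tilde\phi_k(\C^{1/2}\A\C^{1/2})=\C^{-1/2}\phi_k(\A)\C^{-1/2}.
\]
Hence $\widetilde{\mse}\ge\mse$. Since $L\Z_-^{-1}=\C+\sum_{k\ge1}\phi_k(\Z_-)$, the modified fixed point at length $L$ is $\tilde\Z=\C^{1/2}\Z_-\C^{1/2}$. Therefore $\tilde\xi=\xi((1-\epsilon)L)$. Moreover $\tilde\Z\succeq\epsilon L\I$, so $\tilde\kappa\le1/\epsilon$ by Lemma~\ref{lem:fp}(a).

\emph{Lower bound.}
Let $\Z_+=\Z((1+\epsilon)L)/(1+\epsilon)$. Set $\tilde\Ps_k=\phi_k(\epsilon\Z_+)\preceq\Ps_k$ for $k\ge0$, and $\tilde\W=\W$. Then $\tilde\Q\succeq\Q$ and $\tilde\phi_k(\A)=\phi_k(\A+\epsilon\Z_+)$, so $\widetilde{\mse}\le\mse$. The modified fixed point at length $L$ is $\Z_+$. Therefore $\tilde\xi=\xi((1+\epsilon)L)$. Moreover $\tilde\T_k\preceq(1+\epsilon)^{-1}\I$, so $\tilde\kappa\le2/\epsilon$ by Lemma~\ref{lem:fp}(b).

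In both cases $\tilde\rho\le\rho$, so the same $\Lambda$ can be used. If the constant in the definition of $\epsilon$ is large enough, then \eqref{eq:cond} holds for both systems and the relative error in Theorem~\ref{thm:main}, with $t=\Lambda$, is at most $\epsilon$. A union bound completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:random}}\label{app:random}

Conditionally on the covariance matrices, Corollary~\ref{cor:conj}(b) applies. It remains to show that $L|\xi-\bar\xi|\to0$. Write $\|\A\|_2^2=\tr(\A^\dagger\A)/M$, and put
\[
\bar\T_k=L\bar s\,\phi_k(L\bar s\I),\qquad\E=(1-\bar s)\I-\frac1L\sum_{k=1}^K\bar\T_k.
\]
We first show that $\|\E\|_2\to0$ almost surely. This follows from \eqref{eq:scalar}, $K=O(L)$ and three observations.
\begin{itemize}
\item The matrices $\bar\T_k$ are independent and lie between $0$ and $\I$. Thus $\Ex\|\frac1L\sum_k(\bar\T_k-\Ex\bar\T_k)\|_2^4\le3K^2/L^4$, which is summable.
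\item The matrix $\Ex\bar\T_k$ commutes with all permutation matrices, so it is scalar on a hyperplane. Its $\|\cdot\|_2$-distance to $(\Ex\,\tr\bar\T_k/M)\I$ is therefore at most $M^{-1/2}$.
\item The difference between $\Ex\,\tr\bar\T_k/M$ and the $k$th integral in \eqref{eq:scalar} tends to zero, uniformly in $k$. It suffices to check this along subsequences on which $r_k/M\to\tau$. If $\tau=0$, both quantities are at most $r_k/M$. If $\tau>0$, the Marchenko--Pastur theorem \cite[Ch.~3]{BS} shows that the mean spectral distribution of the associated $r_k\times r_k$ Gram matrix converges to a continuous law. The distribution functions then converge uniformly. This suffices, because the integrand is increasing, vanishes at zero and is at most $1$.
\end{itemize}

Next, $\bar s^{-1}\I=\I+\sum_{k\ge1}\phi_k(L\bar s\I)+\bar s^{-1}\E$. Subtract this from \eqref{eq:fp} and use $\phi_k(\A)-\phi_k(\A')=\phi_k(\A)(\A'-\A)\phi_k(\A')$. For $\A=\Sb^{-1/2}(\bar s\I-\Sb)$, we obtain
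\[
\A=\frac1L\sum_{k=1}^K\T_k\A\bar\T_k-\Sb^{1/2}\E.
\]
We have $\frac1L\sum\T_k^2\preceq\I$ and $\frac1L\sum\bar\T_k^2\preceq\nu\I$. By the Cauchy--Schwarz inequality, the first term on the right has $\|\cdot\|_2$-norm at most $\sqrt\nu\,\|\A\|_2$. Hence
\[
\|\bar s\I-\Sb\|_2\le\|\A\|_2\le\frac{\|\E\|_2}{1-\sqrt\nu}\to0.
\]
Since $\Sb\succeq(1-\nu)\I$, this also gives $\liminf\bar s>0$. Finally, the same identity for $\phi_0$ gives
\[
L|\xi-\bar\xi|\le\frac{\beta_0}{\snr_0}\,\frac{\|\bar s\I-\Sb\|_2}{(1-\nu)\bar s}\to0.
\]
This completes the proof.\qed

\end{document}
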